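\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\UCB}{\mathrm{UCB}}
\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short construction of heat kernel generated frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulhon, Kerkyacharian and Petrushev showed that a doubling metric measure space
carrying a Markovian heat kernel with small time Gaussian bounds and H\"older continuity
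has a pair of dual frames whose elements are band limited and well localized in space.
We give a short, self-contained proof of this theorem.
The dual elements are obtained by applying a geometric series and a smooth spectral cut-off
to the normalized indicator functions of the cells of a partition.
The kernel estimates come from Schur's test and one Fourier series.
The same proof gives sub-exponential localization and the frame decomposition of Besov spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A frame that is localized both in space and in frequency allows one to read the size and smoothness
of a function from its coefficients. The $\varphi$-transform of Frazier and Jawerth \cite{FJ} on $\R^n$
and the needlets \cite{NPW} on the sphere are the standard examples.
Coulhon, Kerkyacharian and Petrushev \cite{CKP} proved that such frames exist whenever there is
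a doubling measure and a well-behaved heat kernel, and in particular on Dirichlet spaces with doubling
and a local Poincar\'e inequality. Their main theorem \cite[Theorem~5.3]{CKP} provides, for a natural
Littlewood-Paley frame $\{\psi_{j\xi}\}$, a band limited dual frame $\{\tpsi_{j\xi}\}$
with decay of any prescribed order, so that
$$
f=\sum_{j\ge0}\sum_{\xi\in\XX_j}\langle f,\tpsi_{j\xi}\rangle\psi_{j\xi}
\quad\hbox{in } L^p,\quad 1\le p\le\infty .
$$
Our aim is to prove all parts of this theorem directly from the hypotheses;
see Theorem~\ref{thm:main}.

\subsection{The setting}\label{sec:setting}
The hypotheses are those of \cite{CKP}, except that the non-collapsing condition imposed there
is not needed.

I. $(M,\rho)$ is a locally compact metric space with more than one point, and $\mu$ is a Radon measure on $M$.
We write $|E|:=\mu(E)$ and $B(x,t)$ for open balls. For some $d,\beta>0$ and all $x\in M$,
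\begin{align}
&0<|B(x,2t)|\le 2^d|B(x,t)|<\infty, && t>0,\label{doubling}\\
&|B(x,2t)|\ge 2^\beta|B(x,t)|, && 0<t\le \tfrac13\diam M.\label{reverse}
\end{align}

II. $L$ is a non-negative self-adjoint operator on $L^2(M,\mu)$, and $e^{-tL}$ has a real symmetric
kernel $p_t(x,y)$. There are $C_0,c_0,\alpha>0$ such that, for $0<t\le1$ and $\rho(y,y')\le\sqrt t$,
\begin{align}
|p_t(x,y)|&\le\frac{C_0\,e^{-c_0\rho(x,y)^2/t}}{\sqrt{|B(x,\sqrt t)||B(y,\sqrt t)|}},\label{gauss}\\
|p_t(x,y)-p_t(x,y')|&\le\Big(\frac{\rho(y,y')}{\sqrt t}\Big)^{\alpha}
\frac{C_0\,e^{-c_0\rho(x,y)^2/t}}{\sqrt{|B(x,\sqrt t)||B(y,\sqrt t)|}},\label{holder}\\
\int_M p_t(x,y)\,d\mu(y)&=1.\label{markov}
\end{align}
Examples can be found in \cite[\S1.3]{CKP}.

\subsection{Earlier work and the method}
The proof in \cite{CKP} has four stages. Gaussian bounds for complex time are used to localize
the kernels of smooth functions of $L$. A non-smooth calculus and two-sided estimates of spectral
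projectors give lower bounds for these kernels. A Marcinkiewicz-Zygmund inequality leads to a sampling theorem.
Finally, the dual frame is defined by a Neumann series whose ratio is small on $L^2$.
To recover localization, each power is estimated in two ways, and the series is split at an index
that depends on the distance.

Kerkyacharian and Petrushev \cite{KP} replaced the complex time bounds by finite propagation speed,
which they derive from the Phragm\'en-Lindel\"of theorem, and obtained sub-exponential decay.
They keep the sampling theorem and the two estimates of the Neumann series.
Their scheme is carried over to homogeneous spaces of distributions in \cite{GKKP}.
Liu, Yang and Yuan \cite{LYY} treat sub-Gaussian bounds, starting again from complex time.

We use neither complex time nor the wave equation, and we need no estimates of spectral projectors.
The proof consists of two steps.

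First, a smooth function of $\delta\sqrt L$ is a smooth function of the single bounded operator
$P=e^{-\delta^2L}$, and so can be expanded in a Fourier series in the unitary operators $e^{inP}$.
These are controlled on an exponentially weighted $L^2$ space by their power series.
The lower bounds for the kernels then follow from \eqref{markov} and the Cauchy-Schwarz inequality.

Second, let $\Gamma$ be a smooth spectral cut-off equal to $1$ on a frequency band, and let $Qf$ be the step
function that samples $f$ on a fine partition $\{A_\xi\}$. By H\"older continuity, the kernel of
$R=\Gamma-Q\Gamma$ is \emph{pointwise} small, so $R$ is a contraction on weighted $L^2$ spaces as well as on $L^2$.
Since $Qf=(\Id-R)f$ on the band, the dual frame is
$$
\tpsi_\xi=\Gamma(\Id-R)^{-1}e_\xi,\qquad e_\xi=|A_\xi|^{-1/2}\ONE_{A_\xi}.
$$
Its decay is inherited from $e_\xi$, its smoothness and spectrum from $\Gamma$, and its upper frame bound
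from the orthonormality of the $e_\xi$.

Both devices are classical. The expansion in $e^{inP}$ is the method of Dixmier \cite{Dix},
applied to heat semigroups by Hulanicki \cite{Hul} and Hebisch \cite{Heb}; see \cite{DLM} for weighted versions.
Exponential weights are used as in Combes and Thomas \cite{CT}, and placing a bounded operator between
two localized kernels is an idea from \cite[Proposition~2.9]{CKP}.
Iterating the error of a step function approximation is the sampling method of
Feichtinger and Gr\"ochenig \cite{FG}; see also \cite{FuG,FP}. Related constructions of localized dual systems
on $\R^n$ and on groups are in \cite{FJ,RVV}.
Our contribution is to combine these devices so that one weighted inequality, Lemma~\ref{lem:schur},
serves both steps and gives the whole theorem.

\subsection{Outline of the paper}
Section~\ref{sec:basic} contains the consequences of doubling that we need, and Section~\ref{sec:calculus}
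the functional calculus. The main theorem is stated and proved in \S\ref{sec:dual}.
The remaining parts are supplements: the sub-exponential decay of \cite{KP} in \S\ref{sec:subexp},
and the decomposition of Besov spaces in Section~\ref{sec:besov}.

\smallskip\noindent
{\bf Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(M,\mu)$. As in \cite{CKP}, in statements about convergence
and about Besov spaces $L^\infty$ means $\UCB$, the bounded uniformly continuous functions.
An integral operator and its kernel are denoted by the same letter.
Positive constants $c$ may change from line to line. They never depend on the scale ($\delta$ or $j$)
or on points of $M$, and $a\sim a'$ means $c^{-1}a\le a'\le ca$.

\section{Doubling spaces and integral operators}\label{sec:basic}

\subsection{Notation and basic estimates}
Put $\omega(t):=1+t$. With a view to \S\ref{sec:subexp}, we shall only use that $\omega\ge1$ is non-decreasing and
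that, for $s,t\ge0$ and every $N>0$,
\begin{equation}\label{omega}
\omega(s+t)\le\omega(s)\omega(t),\qquad 1+t\le c\,\omega(t),\qquad \omega(t)^N\le c_Ne^t .
\end{equation}
For a given scale $0<\delta\le1$ we write
$$
V(x):=|B(x,\delta)|,\qquad r(x,y):=\frac{\rho(x,y)}{\delta},\qquad
D_N(x,y):=\frac{\omega(r(x,y))^{-N}}{\sqrt{V(x)V(y)}} .
$$
By \eqref{doubling}, $|B(x,\lambda\delta)|\le(2\lambda)^dV(x)$ for $\lambda\ge1$.
The inclusion $B(y,\delta)\subset B(x,\delta+\rho(x,y))$ and summation over dyadic annuli give, respectively,
\begin{equation}\label{vol}
V(y)\le c\,\omega(r(x,y))^dV(x),\qquad
\int_M\omega(r(x,y))^{-\tau}d\mu(y)\le c_\tau V(x)\quad(\tau>d).
\end{equation}
In particular $D_{2d}(x,y)\le cV(x)^{-1}\omega(r(x,y))^{-3d/2}$, whence
\begin{equation}\label{Dnorm}
\|D_{2d}(x,\cdot)\|_p\le cV(x)^{1/p-1},\qquad 1\le p\le\infty .
\end{equation}

\subsection{Integral operators}
We recall Schur's test \cite[Theorem~6.18]{Fol}: a kernel on a product of two $\sigma$-finite measure spaces
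whose absolute value has integral at most $C$ in each variable defines an operator of norm at most $C$
between their $L^p$ spaces, $1\le p\le\infty$.

A \emph{weight} is a non-decreasing function $W:[0,\infty)\to[1,\infty)$ with $W(s+t)\le W(s)W(t)$.
For $z\in M$ we set $W_z(x):=W(r(x,z))$.

\begin{lemma}\label{lem:schur}
Let $W$ be a weight and let $W(r(x,y))|K(x,y)|\le\kappa D_{2d}(x,y)$ for all $x,y$.
Then, for $x,z\in M$ and $1\le p\le\infty$,
$$
\|W_zKf\|_p\le c\kappa\|W_zf\|_p,\qquad
W_z(x)|Kf(x)|\le c\kappa V(x)^{-1/2}\|W_zf\|_2 .
$$
\end{lemma}

\begin{proof}
Since $W_z(x)\le W(r(x,y))W_z(y)$, we have
$$
W_z(x)|Kf(x)|\le\kappa\int_MD_{2d}(x,y)W_z(y)|f(y)|\,d\mu(y).
$$
Apply Schur's test or the Cauchy-Schwarz inequality, using \eqref{Dnorm}.
\end{proof}

\subsection{Maximal nets}\label{sec:nets}
Let $0<\gamma\le1$. A \emph{maximal $\gamma\delta$-net} is a subset $\XX\subset M$ that is maximal among those with
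mutual distances at least $\gamma\delta$; it exists by Zorn's lemma.
The balls $B(\xi,\gamma\delta)$, $\xi\in\XX$, cover $M$. The balls $B(\xi,\gamma\delta/2)$ are disjoint,
so $\XX$ is at most countable by \eqref{doubling}.
Enumerate $\XX$, and attach each point lying in none of the smaller balls to the first $\xi$ whose larger ball contains it.
This gives a Borel partition $\{A_\xi\}$ of $M$ with
\begin{equation}\label{cells}
B(\xi,\gamma\delta/2)\subset A_\xi\subset B(\xi,\gamma\delta),\qquad\hbox{hence}\qquad
(\gamma/4)^dV(\xi)\le|A_\xi|\le V(\xi).
\end{equation}
For $y\in A_\xi$ we have $V(y)\sim V(\xi)$ and $\omega(r(x,y))\sim\omega(r(x,\xi))$, uniformly in $\gamma$.
So, by \eqref{vol},
\begin{equation}\label{count}
\sum_{\xi\in\XX}\omega(r(x,\xi))^{-2d-1}
\le c\gamma^{-d}\int_M\frac{\omega(r(x,y))^{-2d-1}}{V(y)}\,d\mu(y)\le c\gamma^{-d}.
\end{equation}

\section{Functional calculus}\label{sec:calculus}

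\subsection{Smooth functional calculus}
Let $\cC$ be the class of functions on $[0,\infty)$ of the form $F(u)=G(u^2)$ with $G\in C_c^\infty(\R)$.
It is stable under dilations and under multiplication by $u^2$. It contains every compactly supported
smooth function whose derivatives of positive order vanish at $0$.

\begin{theorem}\label{thm:kernel}
Let $F\in\cC$ and $0<\delta\le1$. Then $F(\delta\sqrt L)$ has a continuous symmetric kernel $K$, which is real if $F$ is.
For every $N>0$ there is $c=c(F,N)$ such that
\begin{align}
|K(x,y)|&\le cD_N(x,y),\label{K1}\\
|K(x,y)-K(x',y)|&\le c\,r(x,x')^\alpha D_N(x,y)\quad\hbox{if }\rho(x,x')\le\delta.\label{K2}
\end{align}
Moreover, $\int_MK(x,y)\,d\mu(x)=F(0)$.
\end{theorem}

\begin{proof}
Let $P:=e^{-\delta^2L}$ and $\eta_x:=p_{\delta^2}(\cdot,x)$, so that $Pf(x)=\langle f,\eta_x\rangle$.
We may assume that $G=0$ on $(-\infty,-1]$. Then $g(s):=s^{-2}G(-\log s)$, extended by $0$ for $s\le0$,
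is smooth and supported in $(0,e]\subset(-\pi,\pi)$. Hence, on $[-\pi,\pi]$,
\begin{equation}\label{fourier}
g(s)=\sum_{n\in\mathbb Z}a_ne^{ins},\qquad
\sum_{n\in\mathbb Z}|a_n|\,\omega(|n|)^k<\infty\quad\hbox{for all }k.
\end{equation}
By the spectral theorem $F(\delta\sqrt L)=Pg(P)P$. Its value on $f$ at $x$ is
$\langle f,Pg(P)^*\eta_x\rangle$, so it has the kernel
\begin{equation}\label{series}
K(x,y)=\langle g(P)\eta_y,\eta_x\rangle=\sum_{n}a_nK_n(x,y),\qquad
K_n(x,y):=\langle e^{inP}\eta_y,\eta_x\rangle .
\end{equation}
Approximating $g$ uniformly by polynomials, we see that $K$ is symmetric, and real if $F$ is.

Consider the weight $E(t):=e^t$. By \eqref{gauss} and \eqref{omega},
$E(r(x,y))|P(x,y)|\le cD_{2d}(x,y)$. This bound, its analogue from \eqref{holder}, and \eqref{Dnorm} give
\begin{equation}\label{eta}
\|E_x\eta_x\|_2\le cV(x)^{-1/2},\qquad
\|E_x(\eta_x-\eta_{x'})\|_2\le c\,r(x,x')^\alpha V(x)^{-1/2}
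\end{equation}
for $\rho(x,x')\le\delta$. In particular $K$ is continuous.
By Lemma~\ref{lem:schur} there is an integer $\ell$, independent of $\delta$ and $y$,
with $\|E_yPf\|_2\le\ell\|E_yf\|_2$. Summing the exponential series, we get
$\|E_ye^{inP}f\|_2\le e^{\ell|n|}\|E_yf\|_2$.
Now $E_xE_y\ge e^{r(x,y)}$ everywhere, and $e^{inP}$ is unitary on $L^2$. Therefore
$$
|\langle e^{inP}f,h\rangle|\le\min\big\{1,e^{\ell|n|-r(x,y)}\big\}\,\|E_yf\|_2\|E_xh\|_2 .
$$
We have $\min\{1,e^{s-t}\}\le c\,\omega(s)^N\omega(t)^{-N}$: this is clear for $t\le s$, and for $t>s$ it follows from
$\omega(t)^N\le\omega(s)^N\omega(t-s)^N\le c\,\omega(s)^Ne^{t-s}$.
Taking $f=\eta_y$, $h=\eta_x$ and using \eqref{eta}, we obtain
\begin{equation}\label{Kn}
|K_n(x,y)|\le c\,\omega(|n|)^{\ell N}D_N(x,y).
\end{equation}
Now \eqref{K1} follows from \eqref{fourier} and \eqref{series}. The choice $h=\eta_x-\eta_{x'}$ gives \eqref{K2} in the same way.

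Finally, $P$ is bounded on $L^1$ and preserves integrals by \eqref{markov}. Hence
$K_n(\cdot,y)=\sum_{k\ge0}\frac{(in)^k}{k!}P^{k+1}\eta_y$ has integral $e^{in}$.
By \eqref{Kn} we may integrate \eqref{series} term by term, and we get $\sum_na_ne^{in}=g(1)=F(0)$.
\end{proof}

We note three consequences. By Lemma~\ref{lem:schur} with $W=1$, the operators $F(\delta\sqrt L)$ are bounded
on $L^p$, $1\le p\le\infty$, uniformly in $\delta$. By \eqref{K1} with $N=2d+1$,
\begin{equation}\label{tail}
\int_{r(x,y)\ge a}|K(x,y)|\,d\mu(y)\le c/a,\qquad a>0 .
\end{equation}
Lastly, a continuous kernel is determined by its operator, and \eqref{series} with $\delta=1$ says that
$F(\sqrt L)(\cdot,y)=[F(\sqrt L)e^{L}]\,p_1(\cdot,y)$ for every $F\in\cC$. So, by the spectral theorem,
for $F_1,F_2\in\cC$,
\begin{gather}
F_1(\sqrt L)\big[F_2(\sqrt L)(\cdot,y)\big]=(F_1F_2)(\sqrt L)(\cdot,y),\label{product}\\
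|F_1|\le|F_2|\quad\Longrightarrow\quad\|F_1(\sqrt L)(\cdot,y)\|_2\le\|F_2(\sqrt L)(\cdot,y)\|_2.\label{monotone}
\end{gather}
Also $F(\sqrt L)(\cdot,y)\in\Sigma_{\supp F}$, where $\Sigma_J$ denotes the range of the spectral projector
$\ONE_J(\sqrt L)$ in $L^2$. A function in $\Sigma_J\cap L^p$ is fixed by every cut-off equal to $1$ on $J$,
and so belongs to the space $\Sigma^p_J$ of \cite{CKP}.

\subsection{Littlewood-Paley decomposition}\label{sec:LP}
Let $b>1$. As in \cite{CKP}, let $\Phi$ be smooth, $0\le\Phi\le1$, $\Phi=1$ on $[0,1]$ and $\supp\Phi\subset[0,b]$,
and assume that $\Psi(u):=\Phi(u)-\Phi(bu)$ is positive on $[b^{-3/4},b^{3/4}]$.
For instance, $\Phi$ may decrease strictly from $1$ to $0$ on $[1,b^{7/8}]$. Put
$$
\Psi_0:=\Phi,\qquad \Psi_j(u):=\Psi(b^{-j}u),\quad j\ge1 .
$$
Then $\Psi_j\ge0$, $\supp\Psi_j\subset[b^{j-1},b^{j+1}]$ for $j\ge1$, and $\sum_{j\le k}\Psi_j(u)=\Phi(b^{-k}u)$.
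At most two of the $\Psi_j$ are nonzero at any point, so $\frac12\le\sum_j\Psi_j^2\le1$.

\begin{proposition}\label{prop:LP}
If $f\in L^p$, $1\le p\le\infty$, then $f=\sum_{j\ge0}\Psi_j(\sqrt L)f$ in $L^p$.
\end{proposition}

\begin{proof}
We show that $Kf\to f$ as $\delta\to0$, where $K=\Phi(\delta\sqrt L)$. The kernel has integral $1$, so
\eqref{tail} gives, for every $\varepsilon>0$,
$$
\|Kf-f\|_\infty\le c\sup_{\rho(x,y)<\varepsilon}|f(x)-f(y)|+c(\delta/\varepsilon)\|f\|_\infty .
$$
This settles the case $f\in\UCB$. Let $f$ be continuous with compact support. The $1$-neighborhood of its support has
finite measure, and outside it $|Kf|$ has integral at most $c\delta\|f\|_1$ by \eqref{tail}.
So $Kf\to f$ in $L^1$ and in $L^\infty$, hence in $L^p$.
For $p<\infty$ such functions are dense in $L^p$, and the operators $K$ are uniformly bounded.
\end{proof}

\subsection{Kernel norms}
This is the only place where \eqref{reverse} is used.

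\begin{proposition}\label{prop:lower}
There is $b_0$, depending only on $\diam M$ and the constants in \S\ref{sec:setting}, such that for $b\ge b_0$
$$
\|\Psi_j(\sqrt L)(\cdot,x)\|_2\ge c|B(x,b^{-j})|^{-1/2},\qquad x\in M,\ j\ge0 .
$$
\end{proposition}

\begin{proof}
Fix $\theta\in\cC$ with $\ONE_{[0,1/2]}\le\theta\le\ONE_{[0,1]}$ and put $n(\delta):=\|\theta(\delta\sqrt L)(\cdot,x)\|_2$.
This kernel has integral $1$, so \eqref{tail} and the Cauchy-Schwarz inequality give
$1\le|B(x,a\delta)|^{1/2}n(\delta)+c/a$. Fix $a\ge1$ with $c/a\le\frac12$. Using also \eqref{K1} and \eqref{Dnorm}, we get
$$
c_1|B(x,\delta)|^{-1/2}\le n(\delta)\le c_2|B(x,\delta)|^{-1/2},\qquad 0<\delta\le1,
$$
with $c_1,c_2$ independent of $b$. Since $\Phi\ge\theta$, the case $j=0$ follows from \eqref{monotone}.

Let $j\ge1$ and $b\ge\max\{3,3/\diam M\}$. The function $\theta(b^{-j-1/2}u)-\theta(b^{-j}u)$ is bounded by $1$
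and supported in $[b^j/2,b^{j+1/2}]$, where $\Psi_j\ge c_3>0$. By \eqref{monotone}, the triangle inequality and \eqref{reverse},
$$
c_3^{-1}\|\Psi_j(\sqrt L)(\cdot,x)\|_2\ge n(b^{-j-1/2})-n(b^{-j})
\ge\frac{c_1(\sqrt b/2)^{\beta/2}-c_2}{|B(x,b^{-j})|^{1/2}} .
$$
The numerator is positive for large $b$.
\end{proof}

\section{Construction of frames}\label{sec:frames}

Fix $b\ge b_0$, a function $\Phi$ as in \S\ref{sec:LP}, and an order of decay $\sigma>2d+1$.
At level $j$ the notation $V,r,D_N,W_z$ refers to the scale $\delta=b^{-j}$.

\subsection{The Littlewood-Paley frame and the sampling error}
Choose $\Gamma_0,\Gamma\in\cC$ with values in $[0,1]$ such that
\begin{align*}
&\Gamma_0=1\hbox{ on }\supp\Phi, &&\supp\Gamma_0\subset[0,b^2],\\
&\Gamma=1\hbox{ on }[b^{-1},b], &&\supp\Gamma\subset[b^{-2},b^2].
\end{align*}
If $\Phi$ vanishes near $b$, take $\supp\Gamma_0\subset[0,b]$. Put $\Gamma_j(u):=\Gamma(b^{-j}u)$ for $j\ge1$.
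Then $\Gamma_j\Psi_j=\Psi_j$ and $\sum_j\Gamma_j^2\le4$.
From now on $\Psi_j$ and $\Gamma_j$ also denote the operators $\Psi_j(\sqrt L)$, $\Gamma_j(\sqrt L)$ and their kernels.
These kernels are real and symmetric, and the operators map $L^2$ into continuous functions.

Let $0<\gamma\le1$, let $\XX_j$ be any maximal $\gamma b^{-j}$-net, and let $\{A_{j\xi}\}$ be any Borel partition
as in \eqref{cells}. For $\xi\in\XX_j$ define
$$
\psi_{j\xi}:=|A_{j\xi}|^{1/2}\,\Psi_j(\cdot,\xi),\qquad e_{j\xi}:=|A_{j\xi}|^{-1/2}\ONE_{A_{j\xi}} .
$$
The first system is the frame of \cite[\S5.1]{CKP}. The second is orthonormal for each $j$.
For continuous $f$ let $Q_jf:=\sum_{\xi\in\XX_j}f(\xi)\ONE_{A_{j\xi}}$. The sampling error $R_j:=\Gamma_j-Q_j\Gamma_j$ has the kernel
$$
R_j(x,y)=\Gamma_j(x,y)-\Gamma_j(\xi,y),\qquad x\in A_{j\xi},
$$
and, by its definition,
\begin{equation}\label{key}
Q_jf=(\Id-R_j)f\qquad\hbox{whenever } f=\Gamma_jf,\ f\in L^2 .
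\end{equation}

\begin{lemma}\label{lem:small}
Let $W:=\omega^{\sigma+d}$. If $\gamma$ is small enough, then for all $j\ge0$, $z\in M$ and $\xi\in\XX_j$,
\begin{gather}
\|R_jf\|_2\le\tfrac14\|f\|_2,\qquad\|W_zR_jf\|_2\le\tfrac14\|W_zf\|_2,\label{small1}\\
\|R_je_{j\xi}\|_2+\|R_j^*e_{j\xi}\|_2\le c\gamma^\alpha|A_{j\xi}|^{1/2}V(\xi)^{-1/2},\label{small2}
\end{gather}
with $c$ independent of $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{K2} with $x'=\xi$ and $N=\sigma+3d$,
$$
W(r(x,y))|R_j(x,y)|\le c\gamma^\alpha D_{2d}(x,y).
$$
So \eqref{small1} follows from Lemma~\ref{lem:schur}. By Minkowski's inequality, each norm in \eqref{small2} is at most
$c\gamma^\alpha|A_{j\xi}|^{-1/2}\int_{A_{j\xi}}\|D_{2d}(y,\cdot)\|_2\,d\mu(y)$. Now use \eqref{Dnorm}.
\end{proof}

\subsection{Dual frame}\label{sec:dual}
For $\gamma$ as in Lemma~\ref{lem:small} we define
\begin{equation}\label{dual}
\tpsi_{j\xi}:=\Gamma_jh_{j\xi},\qquad h_{j\xi}:=(\Id-R_j)^{-1}e_{j\xi}=\sum_{k\ge0}R_j^ke_{j\xi}.
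\end{equation}
These functions are real. The following statement contains \cite[Proposition~5.1 and Theorem~5.3]{CKP}.

\begin{theorem}\label{thm:main}
For all sufficiently small $\gamma$ the systems $\{\psi_{j\xi}\}$ and $\{\tpsi_{j\xi}\}$ have the following properties.

$(a)$ {\rm Representation:} If $f\in L^p$, $1\le p\le\infty$, then
$$
f=\sum_{j\ge0}\sum_{\xi\in\XX_j}\langle f,\tpsi_{j\xi}\rangle\psi_{j\xi}
=\sum_{j\ge0}\sum_{\xi\in\XX_j}\langle f,\psi_{j\xi}\rangle\tpsi_{j\xi}\quad\hbox{in }L^p.
$$
The inner sums converge unconditionally in $L^p$ if $p<\infty$, and absolutely at every point if $p=\infty$.

$(b)$ {\rm Frame bounds:} For $f\in L^2$,
$$
\tfrac14\|f\|_2^2\le\sum_{j,\xi}|\langle f,\psi_{j\xi}\rangle|^2\le2\|f\|_2^2,\qquad
\tfrac12\|f\|_2^2\le\sum_{j,\xi}|\langle f,\tpsi_{j\xi}\rangle|^2\le8\|f\|_2^2 .
$$

$(c)$ {\rm Space localization:} For every integer $m\ge0$, and for $\rho(x,x')\le b^{-j}$,
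\begin{align*}
|L^m\tpsi_{j\xi}(x)|&\le c_mb^{2jm}|B(\xi,b^{-j})|^{-1/2}\,\omega(b^j\rho(x,\xi))^{-\sigma},\\
|\tpsi_{j\xi}(x)-\tpsi_{j\xi}(x')|&\le c\,(b^j\rho(x,x'))^\alpha|B(\xi,b^{-j})|^{-1/2}\,\omega(b^j\rho(x,\xi))^{-\sigma}.
\end{align*}
The same estimates hold for $\psi_{j\xi}$, with any exponent in place of $\sigma$.

$(d)$ {\rm Spectral localization:} For $j\ge1$ we have $\psi_{j\xi}\in\Sigma_{[b^{j-1},b^{j+1}]}$ and
$\tpsi_{j\xi}\in\Sigma_{[b^{j-2},b^{j+2}]}$. Also $\psi_{0\xi}\in\Sigma_{[0,b]}$ and $\tpsi_{0\xi}\in\Sigma_{[0,b^2]}$,
and $\tpsi_{0\xi}\in\Sigma_{[0,b]}$ if $\Phi$ vanishes near $b$.

$(e)$ {\rm Norms:} $\|\tpsi_{j\xi}\|_p\sim|B(\xi,b^{-j})|^{1/p-1/2}$ for $d/\sigma<p\le\infty$.
The same holds for $\psi_{j\xi}$ and all $0<p\le\infty$.
\end{theorem}

\begin{proof}
Part (d) follows from the supports of $\Psi_j$ and $\Gamma_j$. We prove the other parts in the order (c), (a), (b), (e).

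\smallskip
(c) Since $\|W_\xi e_{j\xi}\|_2\le W(1)$, \eqref{small1} gives $\|W_\xi h_{j\xi}\|_2\le\frac43W(1)$.
The second inequality of Lemma~\ref{lem:schur}, applied to the kernel $D_{\sigma+3d}$, and \eqref{vol} yield
$$
\int_MD_{\sigma+3d}(x,y)|h_{j\xi}(y)|\,d\mu(y)\le\frac{c\,V(x)^{-1/2}}{W_\xi(x)}
\le cV(\xi)^{-1/2}\omega(r(x,\xi))^{-\sigma}.
$$
By Theorem~\ref{thm:kernel}, the kernel of $b^{-2jm}L^m\Gamma_j$ is at most $c_mD_{\sigma+3d}(x,y)$ in absolute value, and
$|\Gamma_j(x,y)-\Gamma_j(x',y)|\le c\,r(x,x')^\alpha D_{\sigma+3d}(x,y)$. This gives both estimates for $\tpsi_{j\xi}$.
Those for $\psi_{j\xi}$ follow directly from Theorem~\ref{thm:kernel}, because
$|A_{j\xi}|^{1/2}D_{N+d}(x,\xi)\le cV(\xi)^{-1/2}\omega(r(x,\xi))^{-N}$.

\smallskip
(a) Let $f\in L^2$ and $f=\Gamma_jf$. By \eqref{key}, $f=\Gamma_j(\Id-R_j)^{-1}Q_jf$, where
$Q_jf=\sum_\xi|A_{j\xi}|^{1/2}f(\xi)e_{j\xi}$ is an orthogonal series in $L^2$.
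As $h\mapsto\Gamma_jh(x)$ is a bounded functional on $L^2$, we get
$f(x)=\sum_\xi|A_{j\xi}|^{1/2}f(\xi)\tpsi_{j\xi}(x)$ for every $x$.
By \eqref{product} we may take $f=\Psi_j(\cdot,y)$, which gives
\begin{equation}\label{reproduce}
\Psi_j(x,y)=\sum_{\xi\in\XX_j}\tpsi_{j\xi}(x)\psi_{j\xi}(y).
\end{equation}
By (c), \eqref{vol} and \eqref{count}, each of the two systems $\phi=\psi,\tpsi$ satisfies
\begin{equation}\label{sums}
\|\phi_{j\xi}\|_1\le cV(\xi)^{1/2},\qquad\sum_{\xi\in\XX_j}V(\xi)^{1/2}|\phi_{j\xi}(x)|\le c .
\end{equation}
Hence $\sum_\xi|\tpsi_{j\xi}(x)||\psi_{j\xi}(y)|$ satisfies the hypothesis of Schur's test.
By dominated convergence, for $f\in L^p$ we may integrate \eqref{reproduce} against $f$ term by term, in either variable.
Thus both inner sums in (a) converge to $\Psi_jf$ in the sense stated. Now apply Proposition~\ref{prop:LP}.

\smallskip
(b) We have $\langle f,\psi_{j\xi}\rangle=|A_{j\xi}|^{1/2}\Psi_jf(\xi)$. So, by \eqref{key},
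$$
\sum_{\xi}|\langle f,\psi_{j\xi}\rangle|^2=\|Q_j\Psi_jf\|_2^2=\|(\Id-R_j)\Psi_jf\|_2^2 .
$$
This lies between $\frac9{16}\|\Psi_jf\|_2^2$ and $\frac{25}{16}\|\Psi_jf\|_2^2$.
Summing over $j$ gives the first pair of bounds. Next, by Bessel's inequality,
$$
\sum_\xi|\langle f,\tpsi_{j\xi}\rangle|^2=\sum_\xi|\langle(\Id-R_j^*)^{-1}\Gamma_jf,e_{j\xi}\rangle|^2
\le\tfrac{16}9\|\Gamma_jf\|_2^2 ,
$$
and $\sum_j\|\Gamma_jf\|_2^2\le4\|f\|_2^2$. Finally, (a) and the Cauchy-Schwarz inequality give
$$
\|f\|_2^2=\sum_{j,\xi}\langle f,\tpsi_{j\xi}\rangle\langle\psi_{j\xi},f\rangle
\le\sqrt2\,\|f\|_2\Big(\sum_{j,\xi}|\langle f,\tpsi_{j\xi}\rangle|^2\Big)^{1/2}.
$$

\smallskip
(e) The upper bounds follow from (c) and \eqref{vol}. Given these, it suffices to prove the lower bounds for $p=2$, because
$\|\phi\|_2^2\le\|\phi\|_p^p\|\phi\|_\infty^{2-p}$ for $p<2$, and $\|\phi\|_2^2\le\|\phi\|_p\|\phi\|_{p'}$ for $p>2$, $1/p+1/p'=1$.
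For $\psi_{j\xi}$ use Proposition~\ref{prop:lower} and \eqref{cells}. For $\tpsi_{j\xi}$, the identities
$$
h_{j\xi}=e_{j\xi}+(\Id-R_j)^{-1}R_je_{j\xi},\qquad
R_j^*e_{j\xi}=\Gamma_je_{j\xi}-|A_{j\xi}|^{1/2}\Gamma_j(\cdot,\xi)
$$
give
$$
\tpsi_{j\xi}=|A_{j\xi}|^{1/2}\Gamma_j(\cdot,\xi)+R_j^*e_{j\xi}+\Gamma_j(\Id-R_j)^{-1}R_je_{j\xi}.
$$
Since $\Gamma_j(u)\ge\Psi_j(u)\ge0$, it follows from \eqref{monotone}, Proposition~\ref{prop:lower} and \eqref{small2} that
$$
\|\tpsi_{j\xi}\|_2\ge(c'-c''\gamma^\alpha)|A_{j\xi}|^{1/2}V(\xi)^{-1/2},
$$
with $c',c''>0$ independent of $\gamma$. If $\gamma$ is small, \eqref{cells} bounds this below by a positive constant.
\end{proof}

\begin{remark}\rm
For $p=\infty$ the inner sums in (a) cannot converge uniformly in general, as $M=\R$, $f=1$, $j=0$ shows.
The dependence of $b_0$ on $\diam M$ corresponds to the restriction $\delta\le\frac13\diam M$
in the kernel norm estimates of \cite{CKP}. Without it, the support of some $\Psi_j$ could lie in a spectral gap.
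\end{remark}

\subsection{Sub-exponential localization}\label{sec:subexp}
A compactly supported smooth function $F$ is of \emph{Gevrey order} $\nu>1$ if
$\|F^{(k)}\|_\infty\le C^{k+1}(k!)^\nu$ for some $C$ and all $k\ge0$.
This class contains strictly monotone transitions from $1$ to $0$ across any interval. It is stable under products,
and under multiplication and composition with real analytic functions \cite[\S1.4]{Rod}.
So $\Phi,\Gamma_0,\Gamma$ can be chosen in it, and constant near $0$. We then recover the decay obtained in \cite{KP}.

\begin{corollary}
Let $0<\vartheta<1$, and let $\Phi,\Gamma_0,\Gamma$ be of Gevrey order $\nu<1/\vartheta$ and constant near $0$.
Then Theorem~\ref{thm:main} holds with $\omega(t)=\exp(t^\vartheta)$, and $(e)$ holds for all $p>0$.
\end{corollary}

\begin{proof}
This $\omega$ satisfies \eqref{omega}, and Propositions~\ref{prop:LP} and \ref{prop:lower} do not involve $\omega$.
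It only remains to check \eqref{fourier} when $F(u)$ is $u^{2m}$ times one of $\Phi,\Psi,\Gamma_0,\Gamma$.
Near $0$ such an $F$ is a multiple of $u^{2m}$, so $G$, and with it $g$, can be taken of Gevrey order $\nu$.
Integrating by parts, we get $|a_n|\le C^{k+1}k^{\nu k}|n|^{-k}$ for all $k\ge1$.
Optimizing in $k$ gives $|a_n|\le C'\exp(-c|n|^{1/\nu})$, and \eqref{fourier} follows since $1/\nu>\vartheta$.
The second integral estimate in \eqref{vol} now holds for all $\tau>0$, which gives (e) for all $p>0$.
\end{proof}

\section{Frame decomposition of Besov spaces}\label{sec:besov}

We finish by deducing \cite[Theorem~6.6]{CKP}. Let $\varphi_0,\varphi$ be smooth, with $\supp\varphi_0\subset[0,2]$ and
$\supp\varphi\subset[1/2,2]$. Assume that they have no zeros on $[0,2^{3/4}]$ and $[2^{-3/4},2^{3/4}]$, respectively,
and that the derivatives of $\varphi_0$ of positive order vanish at $0$. Put $\varphi_k(u):=\varphi(2^{-k}u)$ for $k\ge1$.
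For $s>0$, $1\le p\le\infty$ and $0<q\le\infty$, the spaces $B^s_{pq}\subset L^p$ and $\mathbf b^s_{pq}$ are defined by the finiteness of
$$
\|f\|_{B^s_{pq}}:=\big\|\big(2^{ks}\|\varphi_k(\sqrt L)f\|_p\big)_{k\ge0}\big\|_{\ell^q},\qquad
\|a\|_{\mathbf b^s_{pq}}:=\big\|\big(b^{js}\|a\|_{j,p}\big)_{j\ge0}\big\|_{\ell^q},
$$
where $\|a\|_{j,p}$ is the $\ell^p(\XX_j)$ norm of $\big(|B(\xi,b^{-j})|^{1/p-1/2}a_{j\xi}\big)_\xi$.

\begin{theorem}
For $\phi=\psi$ and for $\phi=\tpsi$, the maps
$$
f\mapsto\{\langle f,\phi_{j\xi}\rangle\}\quad\hbox{and}\quad a\mapsto\sum_{j,\xi}a_{j\xi}\phi_{j\xi}
$$
are bounded from $B^s_{pq}$ to $\mathbf b^s_{pq}$ and from $\mathbf b^s_{pq}$ to $B^s_{pq}$, respectively.
Consequently, $\|f\|_{B^s_{pq}}\sim\|\{\langle f,\phi_{j\xi}\rangle\}\|_{\mathbf b^s_{pq}}$ for $f\in L^p$.
\end{theorem}

\begin{proof}
Give each $\xi\in\XX_j$ the mass $V(\xi)$. By \eqref{sums}, Schur's test applies to the kernel
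$V(\xi)^{-1/2}\phi_{j\xi}(x)$ on $M\times\XX_j$. With $f_j:=\sum_\xi a_{j\xi}\phi_{j\xi}$ it gives
\begin{equation}\label{level}
\|\{\langle f,\phi_{j\xi}\rangle\}\|_{j,p}\le c\|f\|_p,\qquad\|f_j\|_p\le c\|a\|_{j,p}.
\end{equation}
For $p=\infty$ we also have $f_j\in\UCB$, by Theorem~\ref{thm:main}\,(c) and \eqref{count}.

Take a smooth $\chi_0$ equal to $1$ on $[0,2^{1/4}]$ and supported in $[0,2^{3/4})$. Put
$\chi_k(u):=\chi_0(2^{-k}u)-\chi_0(2^{1-k}u)$ for $k\ge1$, so that $\sum_k\chi_k=1$.
The quotients $\chi_k/\varphi_k$ belong to $\cC$, and for $k\ge1$ they are dilates of one function. Hence
$\|\chi_k(\sqrt L)f\|_p\le c\|\varphi_k(\sqrt L)f\|_p$ by \eqref{product} and Theorem~\ref{thm:kernel}.

Write $k\approx j$ if $b^{-2}/2\le2^kb^{-j}\le2b^2$. By Theorem~\ref{thm:main}\,(d), both $\chi_k(\sqrt L)$ and
$\varphi_k(\sqrt L)$ annihilate $\phi_{j\xi}$ unless $k\approx j$. So
$\langle f,\phi_{j\xi}\rangle=\sum_{k\approx j}\langle\chi_k(\sqrt L)f,\phi_{j\xi}\rangle$.
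Also, if $a\in\mathbf b^s_{pq}$, then $\sum_jf_j$ converges in $L^p$ because $s>0$. Now \eqref{level} gives
$$
\|\{\langle f,\phi_{j\xi}\rangle\}\|_{j,p}\le c\sum_{k:\,k\approx j}\|\varphi_k(\sqrt L)f\|_p,\qquad
\Big\|\varphi_k(\sqrt L)\sum_jf_j\Big\|_p\le c\sum_{j:\,k\approx j}\|a\|_{j,p}.
$$
Each of these sums has boundedly many terms, and $2^{ks}\sim b^{js}$ in them. Taking $\ell^q$ norms proves that
both maps are bounded. The norm equivalence follows from Theorem~\ref{thm:main}\,(a).
\end{proof}

\end{document}
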